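\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\cv}{{\bf c}}
\newcommand{\dv}{{\bf d}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\tensor}{\otimes}
\newcommand{\Ff}{\mathbb{F}_{2}}
\newcommand{\res}{{\rm res}}
\newcommand{\lk}{{\rm lk}}

\begin{document}

\title{The Sparse Flag $k$-Vector of a Sphere is a Flag $f$-Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue for flag vectors of the necessity part of the
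$g$-theorem. The sparse flag $k$-vector of an Eulerian poset
carries the same information as its $\cd$-index.
For every poset which is Gorenstein* over $\Ff$, and in particular
for every regular $CW$-sphere, we show that this vector is the Hilbert
function of a standard multigraded algebra.
Hence it is the flag $f$-vector of a colored simplicial complex.

\vspace{2mm}

It follows that the $\dv$-vector of the poset and the $\gamma$-vector
of its order complex are $f$-vectors of $\lfloor n/2 \rfloor$-colored
complexes, where $n+1$ is the rank. This answers a question of Murai and
Nevo for all regular $CW$-spheres. It proves the Kruskal--Katona
conjecture of Nevo and Petersen for these order complexes, and their
stronger balanced conjecture when the poset is a lattice.

\vspace{2mm}

The main theorem extends to regular $CW$-manifolds, with a correction
by Betti numbers.
\end{abstract}

\section{Introduction}

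The $\cd$-index encodes the flag $f$-vector of an Eulerian poset
without redundancy~\cite{Bayer_Billera,Bayer_Klapper}.
For Gorenstein* posets its linear theory is complete.
Karu~\cite{Karu} proved that the coefficients are nonnegative, and
Stanley~\cite{Stanley_cd} had shown that no further linear inequalities
hold. Ehrenborg and Readdy~\cite{Ehrenborg_Readdy}
close their study of the Tchebyshev transform
by pointing to how poorly Gorenstein* lattices were understood, and to
Stanley's conjecture that the Boolean algebra has the smallest
$\cd$-index among them. That conjecture is now a theorem of
Ehrenborg and Karu~\cite{Ehrenborg_Karu}.

The nonlinear theory is much less developed. The model is the
$g$-theorem for simplicial polytopes~\cite{Stanley_g}: the differences
of the $h$-vector form the Hilbert function of an algebra generated in
degree one. For a Cohen--Macaulay poset the flag $h$-vector is the flag
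$f$-vector of a colored complex~\cite{BFS}. One would like the
corresponding statement for the differences of the flag $h$-vector of a
sphere.

The closest earlier work is by Murai and Nevo~\cite{Murai_Nevo}.
For a poset of rank $n+1$, let $\delta_{j}$ be the sum of the
coefficients of the $\cd$-monomials having $j$ letters $\dv$.
They proved that for $S^{*}$-shellable spheres, a class containing all
polytopes, the {\em $\dv$-vector} $(\delta_{0},\delta_{1},\ldots)$ is
the $f$-vector of an $\lfloor n/2 \rfloor$-colored complex.
They asked whether this holds for all regular $CW$-spheres, or even all
Gorenstein* posets. Their motivation was the conjecture of Nevo and
Petersen~\cite{Nevo_Petersen} that the $\gamma$-vector of a flag
homology sphere is the $f$-vector of a simplicial complex, and indeed of
a balanced one. For barycentric subdivisions of simplicial spheres this
had been shown in~\cite{NPT}.
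Murai and Nevo also conjectured that the individual $\cd$-coefficients
form a flag $f$-vector. Karu~\cite{Karu_M} verified this for simplicial
spheres and proved product inequalities for shellable ones.
Without shellability, Murai and Yanagawa~\cite{Murai_Yanagawa} bounded
each coefficient by a product of coefficients of monomials with a
single~$\dv$.

In this paper we work with the {\em flag $k$-vector} of Billera,
Ehrenborg and Readdy~\cite{BER},
$$ k_{S} \: = \: \sum_{T \subseteq S} (-1)^{|S-T|} \cdot h_{T}
         \: = \: \sum_{T \subseteq S} (-2)^{|S-T|} \cdot f_{T} . $$
Its entries at sparse sets $S$, those with no two consecutive elements,
determine the whole flag vector of an Eulerian poset.
Our main result, Theorem~\ref{theorem_main}, is the following.
\begin{quote}
{\em If $P$ is Gorenstein* over $\Ff$, then the order complex of $P$ has
a subcomplex with exactly $k_{S}$ chains of rank set $S$, for every
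sparse set $S$.}
\end{quote}
To our knowledge this is new even for polytopes.
The underlying algebra is the face ring of the order complex
modulo two linear forms in each rank. See Figure~\ref{figure_analogy}
and Theorem~\ref{theorem_exact}.

\begin{figure}
$$
\begin{array}{l c l c l}
 && \mbox{Simplicial $n$-polytope} && \mbox{Gorenstein* poset} \\[2mm]
\mbox{parameters:} && \mbox{$n$ forms give $h_{i}$}
                   && \mbox{one form per rank gives $h_{S}$} \\
\mbox{further forms:} && \mbox{$n+1$ forms give $g_{i}$}
                   && \mbox{two forms per rank give $k_{S}$} \\
\mbox{range:} && i \leq n/2 && \mbox{$S$ sparse}
\end{array}
$$
\caption{The $g$-vector and the flag $k$-vector as Hilbert functions.}
\label{figure_analogy}
\end{figure}

Every letter $\dv$ in a $\cd$-monomial covers exactly one even position.
For this reason the part of our subcomplex lying in the even ranks has
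the $\dv$-vector as its $f$-vector. This removes the shellability
hypothesis from the theorem of Murai and Nevo.
See Theorem~\ref{theorem_gamma}.
We also obtain polynomial upper and lower bounds on the flag $k$-vector,
and in Section~\ref{section_manifolds} a version of the main theorem for
manifolds.

The proof has two parts. In Section~\ref{section_vanishing} we show
that a set containing more than half of the ranks supports no stress.
The stresses are those of the balanced rigidity theory of Kalai, Nevo
and Novik~\cite{KNN}, who conjectured vanishing of this kind.
The plan of deriving it from van Kampen's obstruction goes back to Kalai
and Sarkaria~\cite{Kalai}. The device of differentiating a quadratic form
in characteristic two is due to Papadakis and Petrotou~\cite{PP};
see also~\cite{APP} and the closely related multigraded Lefschetz theorem
of Oba~\cite{Oba}. We give a direct proof which uses none of these results.
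In Section~\ref{section_exactness} we pass from intervals to the whole
poset, in the spirit of the partition complex~\cite{Adiprasito_Yashfe}.
Since links in an order complex are joins of intervals, this induction
leaves open only one sparse set, and the vanishing theorem takes care of it.
The idea of one Lefschetz operator for each rank appears in
Karu's paper~\cite{Karu_Lefschetz}.

The last section describes the limits of the results and some
open questions.

\section{Background Definitions}

Let $P$ be a finite graded poset of rank $n+1$ with rank function $\rho$,
least element $\hz$ and greatest element~$\ho$.
Write $[n] = \{1,\ldots,n\}$ and let $P_{i}$ be the set of elements of
rank $i$. A {\em chain} always means a chain in $P - \{\hz,\ho\}$,
possibly empty. The chains are the faces of the {\em order complex}
$\Delta(P)$. Let $\rho(\sigma)$ be the set of ranks in the chain $\sigma$,
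and call $\sigma$ an {\em $S$-chain} if $\rho(\sigma) = S$.
The number of $S$-chains is denoted by $f_{S}$, and
$h_{S} = \sum_{T \subseteq S} (-1)^{|S-T|} f_{T}$.

The {\em $\ab$-index} is the noncommutative polynomial
$\Psi(P) = \sum_{S \subseteq [n]} f_{S} \cdot u_{1} \cdots u_{n}$,
where $u_{i} = \bv$ for $i \in S$ and $u_{i} = \av - \bv$ for
$i \notin S$. If $P$ is Eulerian then $\Psi(P)$ is a polynomial in
$\cv = \av + \bv$ and $\dv = \av\bv + \bv\av$, known as the
{\em $\cd$-index}~\cite{Bayer_Klapper}. We write $[w]$ for the coefficient
of the $\cd$-monomial $w$.

Homology of simplicial complexes is taken in characteristic two.
A complex of dimension $n-1$ is a {\em homology sphere} if the link of
each face $\sigma$, including the empty face, has the reduced homology of
a sphere of dimension $n-1-|\sigma|$. We call $P$ {\em Gorenstein*} if
$\Delta(P)$ is a homology sphere. {\em Thus Gorenstein* always means
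Gorenstein* over $\Ff$.} Such a poset is Eulerian and all of its
intervals are Gorenstein*. The face poset of any regular $CW$-sphere,
with $\hz$ and $\ho$ adjoined, is an example.

We need two topological facts. The first is the rank selection
theorem~\cite[Theorem~III.4.5]{Stanley_green}.

\begin{theorem}
Let $P$ be Gorenstein* and let $J \subseteq [n]$. The complex of chains
$\sigma$ with $\rho(\sigma) \subseteq J$ has no reduced homology or
cohomology outside dimension $|J|-1$.
\label{theorem_rank_selection}
\end{theorem}

The second is a case of Alexander duality.
Let $\Delta - \tau$ be the complex of faces disjoint from $\tau$.

\begin{lemma}
If $\tau$ is a nonempty face of a homology sphere $\Delta$,
then $\Delta - \tau$ is acyclic.
\label{lemma_acyclic}
\end{lemma}
\begin{proof}
Use induction on $|\tau|$, and write $\tau = \tau' \cup \{v\}$ with
$v \notin \tau'$. The quotient of the augmented chain complex of
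$\Delta - \tau'$ by that of $\Delta - \tau$ is a shift of the augmented
chain complex of $\lk(v) - \tau'$.
If $\tau'$ is empty, the quotient map sends the sum of all facets of
$\Delta$ to the sum of all facets of $\lk(v)$, so it is an isomorphism
on homology. Otherwise $\Delta - \tau'$ and $\lk(v) - \tau'$ are both
acyclic by induction. In either case the long exact sequence gives the
result.
\end{proof}

A simplicial complex $\Gamma$ is {\em $r$-colored} if its vertices are
given colors from $[r]$ so that no face repeats a color.
Its {\em flag $f$-vector} counts faces by their set of colors, and its
{\em $f$-vector} counts faces by their number of vertices, starting with
the empty face. It is {\em balanced} if it can be colored with
$\dim(\Gamma)+1$ colors. Subcomplexes of $\Delta(P)$ are colored by rank.

\section{The flag $k$-vector and the $\cd$-index}

A set $S \subseteq [n]$ is {\em sparse} if it does not contain two
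consecutive integers. The numbers $f_{S}$ with $S$ sparse determine the
flag $f$-vector of an Eulerian poset~\cite{Bayer_Billera}.
Subsets of sparse sets are sparse, so the same is true of the numbers
$$ k_{S} = \sum_{T \subseteq S} (-2)^{|S-T|} \cdot f_{T} . $$

In a $\cd$-monomial of degree $n$ each $\cv$ covers one of the positions
$1,\ldots,n$ and each $\dv$ covers two consecutive positions.
Say that the monomial {\em matches} the sparse set $S$ if every $\dv$
covers an element of $S$ and no $\cv$ does. It then has exactly $|S|$
letters $\dv$. The next relation is essentially in~\cite{BER}.

\begin{proposition}
For an Eulerian poset and a sparse set $S$, the number $k_{S}$ is the
sum of $[w]$ over the $\cd$-monomials $w$ matching $S$.
\label{proposition_k_cd}
\end{proposition}
\begin{proof}
Expand $\Psi(P)$ in the variables $\bv$ and $\cv$, and consider the word
having $\bv$ exactly in the positions of $S$.
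Since $\av - \bv = \cv - 2\bv$, its coefficient is $k_{S}$.
On the other hand $\dv = \cv\bv + \bv\cv - 2\bv^{2}$, and the word has no
factor $\bv^{2}$. Hence it occurs once in the expansion of each matching
monomial and does not occur in any other.
\end{proof}

\begin{corollary}
Let $P$ be Eulerian of rank $n+1$.
If $S$ is sparse and $2|S| > n$ then $k_{S} = 0$. Furthermore,
\begin{equation}
 \delta_{j} = \sum_{S} k_{S} ,
\label{equation_delta}
\end{equation}
where the sum is over all $j$-element sets of even integers in $[n]$.
\label{corollary_k}
\end{corollary}
\begin{proof}
A monomial of degree $n$ has at most $n/2$ letters $\dv$.
It matches exactly one set of even integers, namely the set of even
positions covered by its letters $\dv$.
\end{proof}

The $h$-polynomial of $\Delta(P)$ is obtained from $\Psi(P)$ by setting
$\av = 1$ and $\bv = z$, so it equals
$\sum_{j} \delta_{j} (2z)^{j} (1+z)^{n-2j}$.
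In other words, the {\em $\gamma$-vector} of $\Delta(P)$ is given by
\begin{equation}
 \gamma_{j} = 2^{j} \cdot \delta_{j} .
\label{equation_gamma}
\end{equation}
The $\dv$-vector is also precisely what remains of the $\cd$-index after
the Tchebyshev substitution $\cv = x$, $\dv = (x^{2}-1)/2$ used
in~\cite{Ehrenborg_Readdy}.

\section{An algebra, its stresses and a cochain complex}
\label{section_algebra}

Let $K$ be a field of characteristic two containing elements $t_{x}$,
for $x \in P - \{\hz,\ho\}$, which are algebraically independent over
$\Ff$. The dimensions below do not change under field extension, so the
choice of $K$ is immaterial. Treat the elements of $P - \{\hz,\ho\}$ as
commuting variables, multigraded by rank, and identify a chain with the
product of its elements.

\begin{definition}
The algebra $R = R(P)$ is the polynomial ring over $K$ in these variables
modulo all monomials which are not chains with sparse rank set,
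and modulo the linear forms
$$ \sum_{x \in P_{i}} x
   \:\:\:\: \mbox{ and } \:\:\:\:
   \sum_{x \in P_{i}} t_{x} \cdot x ,
   \:\:\:\: \mbox{ for } 1 \leq i \leq n . $$
\end{definition}

Thus $R = \bigoplus R_{S}$, where $S$ ranges over the sparse sets.
The space $R_{S}$ is spanned by the $S$-chains. Its relations are the
products of an $(S - \{i\})$-chain with one of the two forms of rank $i$,
for $i \in S$.

To describe the dual space, let
$$ Z_{i} = \Big\{ u : P_{i} \longrightarrow K \:\: : \:\:
        \sum_{x} u(x) = \sum_{x} t_{x} \cdot u(x) = 0 \Big\} . $$
The tensor product $\bigotimes_{i \in S} Z_{i}$ consists of the functions
on $\prod_{i \in S} P_{i}$ which lie in $Z_{i}$ as a function of the
$i$th coordinate, for each $i$ and each choice of the other coordinates.
A {\em stress} on $S$ is such a function which vanishes on all tuples
that are not chains. Let $Z_{S}$ be the space of stresses on $S$.
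For sparse $S$ it is the dual space of $R_{S}$.

We now extend the presentation of $R_{S}$ to a complex.
Fix $S \subseteq [n]$. For $i \in [n]$ and $x \in P_{i}$ define a space
$E_{i}$ and a linear map $\lambda_{x} : E_{i} \longrightarrow K$ by
$$
\begin{array}{l l l}
 E_{i} = K^{2}, & \lambda_{x}(p,q) = p + t_{x} \cdot q, & \mbox{ if } i \in S, \\
 E_{i} = K,     & \lambda_{x}(p) = p,                   & \mbox{ if } i \notin S.
\end{array}
$$
Let $E_{U} = \bigotimes_{i \in U} E_{i}$. If $\rho(x) \in U$, applying
$\lambda_{x}$ to one factor gives a map
$E_{U} \longrightarrow E_{U - \{\rho(x)\}}$, which we also denote by
$\lambda_{x}$.

\begin{definition}
For $U \subseteq [n]$ let $C^{S}_{U}(P)$ be the cochain complex
$$ \bigoplus_{\rho(\sigma) \subseteq U} E_{U - \rho(\sigma)} \cdot \sigma ,
   \:\:\:\: \mbox{ with differential } \:\:\:\:
   e \cdot \sigma \longmapsto \sum_{x} \lambda_{x}(e) \cdot (\sigma \cup \{x\}) . $$
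The summand of the chain $\sigma$ has degree $|\sigma|$, and $x$ ranges
over the elements with rank in $U - \rho(\sigma)$ such that
$\sigma \cup \{x\}$ is a chain.
\end{definition}

The differential squares to zero, since two elements can be added in two
orders. There are two cases of particular interest.
\begin{itemize}
\item[(i)]
If $U$ is disjoint from $S$, then $C^{S}_{U}(P) = C^{\emptyset}_{U}(P)$
is the augmented cochain complex of the complex of chains with ranks in
$U$. Degree $j$ corresponds to dimension $j-1$.
\item[(ii)]
If $U = S$ is sparse, then $H^{|S|}(C^{S}_{S}(P)) = R_{S}$.
Counting dimensions gives
\begin{equation}
 k_{S} = \sum_{j=0}^{|S|} (-1)^{|S|-j} \cdot \dim H^{j}(C^{S}_{S}(P)) .
\label{equation_Euler}
\end{equation}
\end{itemize}
Our goal is to show that only the last term in~(\ref{equation_Euler})
can be nonzero.

\section{Vanishing of stresses}
\label{section_vanishing}

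\begin{theorem}
Let $P$ be Gorenstein* of rank $n+1$ and let $S \subseteq [n]$ satisfy
$2|S| > n$. Then $Z_{S} = 0$.
\label{theorem_vanishing}
\end{theorem}

We may assume that $K$ is the field of rational functions in the $t_{x}$
over $\Ff$. Choose a total order $\prec$ on $P$ in which elements of lower
rank come first. For an $S$-chain $\sigma$ let $\sigma_{i}$ be its element
of rank $i$. For a stress $\omega$ on $S$ define
\begin{equation}
 Q(\omega) = \sum_{\sigma,\tau} \omega(\sigma) \cdot \omega(\tau) \cdot
      \prod_{i \in S} (t_{\sigma_{i}} + t_{\tau_{i}}) ,
\label{equation_Q}
\end{equation}
where the sum is over pairs of $S$-chains with
$\sigma_{i} \prec \tau_{i}$ for all $i \in S$.
We first show that $Q$ detects every nonzero stress, and then that it
vanishes for topological reasons.

\begin{lemma}
If $\omega \in Z_{S}$ and $Q(\omega) = 0$, then $\omega = 0$.
\label{lemma_anisotropy}
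\end{lemma}
\begin{proof}
On $Z_{i}$ consider the bilinear form
$B_{i}(u,v) = \sum_{x \prec y} (t_{x} + t_{y}) \cdot u(x) \cdot v(y)$.
It is symmetric, since
$$ B_{i}(u,v) + B_{i}(v,u)
   = \sum_{x,y \in P_{i}} (t_{x} + t_{y}) \cdot u(x) \cdot v(y) = 0 . $$
Hence $B = \bigotimes_{i \in S} B_{i}$ is symmetric, and
$Q(\omega) = B(\omega,\omega)$.

Let $p$ and $q$ be the first two elements of $P_{i}$, and let $P_{i}'$
consist of the remaining ones. For $x \in P_{i}'$ let $u_{x}$ take the
values $t_{q}+t_{x}$, $t_{p}+t_{x}$ and $t_{p}+t_{q}$ at $p$, $q$ and
$x$, respectively, and the value zero elsewhere. These functions form a
basis of $Z_{i}$. The three nonzero terms of $B_{i}(u_{x},u_{x})$ are
equal, so
$$ B_{i}(u_{x},u_{x}) = V_{x} , \:\:\:\: \mbox{ where } \:\:\:\:
   V_{x} = (t_{p}+t_{q}) (t_{p}+t_{x}) (t_{q}+t_{x}) . $$
For $y \in P_{i}'$ the derivative $\partial V_{x} / \partial t_{y}$ is
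$(t_{p}+t_{q})^{2}$ if $y = x$, and it is zero otherwise.

Write $\omega = \sum_{\bf x} c_{\bf x} \cdot \bigotimes_{i \in S} u_{x_{i}}$,
where ${\bf x}$ ranges over $\prod_{i \in S} P_{i}'$.
As $B$ is symmetric and the characteristic is two,
$$ Q(\omega) = \sum_{\bf x} c_{\bf x}^{2} \cdot \prod_{i \in S} V_{x_{i}} . $$
Fix ${\bf y}$ and apply the operator
$\prod_{i \in S} \partial / \partial t_{y_{i}}$. Squares have derivative
zero, so the result is $c_{\bf y}^{2}$ times a nonzero element of $K$.
Thus $Q(\omega) = 0$ forces $c_{\bf y} = 0$ for all ${\bf y}$.
\end{proof}

Let $D$ be the augmented chain complex of the deleted join of
$\Delta(P)$. It has a basis over $K$ consisting of the ordered pairs
$(\sigma,\tau)$ of disjoint chains. Such a pair has degree
$|\sigma|+|\tau|$, and its boundary $\partial(\sigma,\tau)$ is the sum of
all pairs obtained by removing one element. Let $\iota$ be the involution
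$(\sigma,\tau) \longmapsto (\tau,\sigma)$. It fixes no basis element of
positive degree. Hence in positive degree the $\iota$-invariant elements
are exactly those of the form $(1+\iota)\xi$.

\begin{lemma}
Every invariant cycle in $D$ of degree $j > n$ is the boundary of an
invariant element.
\label{lemma_deleted_join}
\end{lemma}
\begin{proof}
Filter $D$ by $|\tau|$. The subcomplex with $\tau = \emptyset$ lies in
degrees at most $n$. The other graded pieces are direct sums of shifted
augmented chain complexes of $\Delta(P) - \tau$ with $\tau$ nonempty.
They are exact by Lemma~\ref{lemma_acyclic}. Thus $D$ has no homology in
degrees greater than $n$.

Now use descending induction on $j$, noting that $D$ is zero in degrees
above $2n$. Let $z$ be an invariant cycle of degree $j > n$ and write
$z = \partial y$. Then $(1+\iota)y$ is an invariant cycle of degree
$j+1$, so $(1+\iota)y = \partial (1+\iota) \xi$ for some $\xi$.
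The element $y + \partial \xi$ is invariant and has boundary~$z$.
\end{proof}

To a pair $(\sigma,\tau)$ of degree $j$ associate a word of length $j$ as
follows. List $\sigma \cup \tau$ in the order $\prec$, and write $0$ for
each element of $\sigma$ and $1$ for each element of $\tau$.
Let $\varphi_{j}$ be the linear functional on the degree $j$ part of $D$
which is $1$ on pairs with the alternating word $0101\cdots$, and $0$ on
all other pairs. The next identity is the parity argument behind
Fan's lemma~\cite{Fan}.

\begin{lemma}
For $j \geq 1$ we have
$\varphi_{j} \circ \partial = \varphi_{j+1} \circ (1 + \iota)$.
\label{lemma_Fan}
\end{lemma}
\begin{proof}
Given a word of length $j+1$, count the letters whose deletion leaves
$0101\cdots$. If the word alternates, there is exactly one: the last
letter if the word begins with $0$, and the first letter otherwise.
If the word has two equal adjacent letters, one of these two must be
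deleted. Both deletions give the same word, so the count is $0$ or $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_vanishing}]
Let $s = |S|$ and let $\omega \in Z_{S}$. Define
$$ \Omega = \sum_{\sigma,\tau} \omega(\sigma) \cdot \omega(\tau) \cdot
      \prod_{i \in S} (t_{\sigma_{i}} + t_{\tau_{i}}) \cdot (\sigma,\tau) , $$
where the sum is over all pairs of $S$-chains. The product vanishes
when $\sigma$ and $\tau$ meet, so $\Omega$ is an invariant element of $D$
of degree $2s$. For an $(S-\{i\})$-chain $\sigma'$ and an $S$-chain
$\tau$, the coefficient of $(\sigma',\tau)$ in $\partial \Omega$ is a
multiple of
$$ \sum_{x \in P_{i}} \omega(\sigma' \cup \{x\}) \cdot (t_{x} + t_{\tau_{i}}) = 0 . $$
By invariance the remaining coefficients vanish too, so $\Omega$ is a cycle.

Since $2s > n$, Lemma~\ref{lemma_deleted_join} gives
$\Omega = (1+\iota) \partial \xi$ for some $\xi$.
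By Lemma~\ref{lemma_Fan},
$$ \varphi_{2s}(\Omega) = \varphi_{2s-1}(\partial \partial \xi) = 0 . $$
A pair of disjoint $S$-chains has the word $0101\cdots01$ exactly when
$\sigma_{i} \prec \tau_{i}$ for all $i \in S$.
Hence $Q(\omega) = \varphi_{2s}(\Omega) = 0$, and
Lemma~\ref{lemma_anisotropy} gives $\omega = 0$.
\end{proof}

\section{From intervals to the whole poset}
\label{section_exactness}

Fix $S \subseteq [n]$, and let $[n]$ be the disjoint union of two sets
$A$ and $B$. For a chain $\tau$ with $\rho(\tau) \subseteq A$, let
$C^{S}_{B}(\tau)$ be the quotient of $C^{S}_{B}(P)$ in which we keep
only the chains $\sigma$ such that $\sigma \cup \tau$ is a chain.
Write $\tau \cup \{\hz,\ho\} = \{x_{0} < x_{1} < \cdots < x_{p+1}\}$.
Such a chain $\sigma$ is an independent choice of a chain in each gap, so
\begin{equation}
 C^{S}_{B}(\tau) \cong
   C^{S}_{B}([x_{0},x_{1}]) \tensor \cdots \tensor C^{S}_{B}([x_{p},x_{p+1}]) .
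\label{equation_tensor}
\end{equation}
In each factor $S$ and $B$ stand for their intersections with the ranks
strictly inside the interval, and the elements $t_{x}$ are inherited from
$P$. When $\tau = \{x\}$, denote the map on top cohomology by
$$ \res_{x} : H^{|B|}(C^{S}_{B}(P)) \longrightarrow H^{|B|}(C^{S}_{B}(\{x\})) . $$

\begin{lemma}
Assume that $C^{S}_{B}(\tau)$ has cohomology only in degree $|B|$, for
every nonempty chain $\tau$ with $\rho(\tau) \subseteq A$. Then
$$ H^{j}(C^{S}_{[n]}(P)) \cong E_{A} \tensor H^{j}(C^{S}_{B}(P))
   \:\:\:\: \mbox{ for } j < |B| . $$
Moreover, $H^{|B|}(C^{S}_{[n]}(P))$ is isomorphic to the common kernel in
$E_{A} \tensor H^{|B|}(C^{S}_{B}(P))$ of the maps
$\lambda_{x} \tensor \res_{x}$ with $\rho(x) \in A$.
\label{lemma_filtration}
\end{lemma}
\begin{proof}
Let $F^{p}$ be the subcomplex of $C^{S}_{[n]}(P)$ given by the chains
having at least $p$ elements with rank in $A$. Then $F^{p}/F^{p+1}$ is
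the direct sum of the complexes
$E_{A - \rho(\tau)} \tensor C^{S}_{B}(\tau)$, with degrees raised by $p$,
over all $p$-element chains $\tau$ with ranks in $A$. By the assumption
and descending induction on $p$, we have
$$ H^{j}(F^{p}) = 0 \:\:\:\: \mbox{ for } p \geq 1 \mbox{ and } j < |B| + p . $$
Now $F^{0}/F^{1} = E_{A} \tensor C^{S}_{B}(P)$, and there is an exact
sequence
$$ H^{j}(F^{1}) \longrightarrow H^{j}(F^{0}) \longrightarrow
   H^{j}(F^{0}/F^{1}) \longrightarrow H^{j+1}(F^{1}) . $$
For $j < |B|$ both outer terms vanish. For $j = |B|$ the first term
vanishes, and the last term injects into $H^{j+1}(F^{1}/F^{2})$ because
$H^{j+1}(F^{2}) = 0$. The resulting map from $H^{j}(F^{0}/F^{1})$ to
$H^{j+1}(F^{1}/F^{2})$ comes from the part of the differential which adds
one element $x$ with rank in $A$. Its components are
$\lambda_{x} \tensor \res_{x}$.
\end{proof}

\begin{theorem}
Let $P$ be Gorenstein* and let $S$ be sparse. Then $C^{S}_{S}(P)$ has
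cohomology only in degree $|S|$. Consequently,
$$ \dim R_{S} = \dim Z_{S} = k_{S} . $$
\label{theorem_exact}
\end{theorem}
\begin{proof}
The proof is by induction on the rank $n+1$. Let $s = |S|$ and
$J = [n] - S$. The case $s = 0$ is trivial, and it includes the case $n = 0$.
We apply Lemma~\ref{lemma_filtration} twice.

First take $A = J$ and $B = S$. The assumption of the lemma holds
by~(\ref{equation_tensor}), the induction hypothesis and the K\"unneth
formula. Since $E_{J} = K$, we obtain
\begin{equation}
 H^{j}(C^{S}_{[n]}(P)) \cong H^{j}(C^{S}_{S}(P))
   \:\:\:\: \mbox{ for } j < s .
\label{equation_first}
\end{equation}
Next take $A = S$ and $B = J$. This time the assumption holds
by~(\ref{equation_tensor}) and Theorem~\ref{theorem_rank_selection},
applied to the intervals. We obtain
\begin{equation}
 H^{j}(C^{S}_{[n]}(P)) \cong E_{S} \tensor H^{j}(C^{\emptyset}_{J}(P))
   \:\:\:\: \mbox{ for } j < n-s .
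\label{equation_second}
\end{equation}
The right-hand side of~(\ref{equation_second}) is zero by
Theorem~\ref{theorem_rank_selection}, applied to $P$. Therefore
$$ H^{j}(C^{S}_{S}(P)) = 0 \:\:\:\: \mbox{ for } j < \min(s,n-s) . $$
If $2s \leq n$, this is the desired vanishing.

A sparse set satisfies $2s \leq n+1$. So the only remaining case is
$2s = n+1$, that is, $S = \{1,3,\ldots,n\}$. Here the cohomology vanishes
in degrees below $s-1$. It vanishes in degree $s$ by
Theorem~\ref{theorem_vanishing}. Since $k_{S} = 0$ by
Corollary~\ref{corollary_k}, equation~(\ref{equation_Euler}) shows that it
also vanishes in degree $s-1$.

In both cases the dimension formula now follows from~(\ref{equation_Euler}).
\end{proof}

\section{Colored complexes and nonlinear inequalities}

\begin{theorem}
Let $P$ be Gorenstein* of rank $n+1$. There is a subcomplex $\Gamma$ of
$\Delta(P)$ whose number of $S$-chains is $k_{S}$ when $S$ is sparse, and
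zero otherwise. In particular, the sparse flag $k$-vector of $P$ is the
flag $f$-vector of an $n$-colored simplicial complex.
\label{theorem_main}
\end{theorem}
\begin{proof}
Choose a monomial order. Let $\Gamma$ be the set of monomials whose image
in $R$ is not a linear combination of the images of smaller monomials.
Then $\Gamma$ is a multihomogeneous basis of $R$, and each of its members
is a chain with sparse rank set. If a monomial is a combination of smaller
monomials, then so is each of its multiples. Hence $\Gamma$ is closed under
taking subsets. Its number of $S$-chains is $\dim R_{S}$, which is $k_{S}$
by Theorem~\ref{theorem_exact}.
\end{proof}

We can now answer the question of Murai and Nevo.

\begin{theorem}
Let $P$ be Gorenstein* of rank $n+1$, for instance the face poset of an
$(n-1)$-dimensional regular $CW$-sphere. Then the $\dv$-vector of $P$ and
the $\gamma$-vector of $\Delta(P)$ are $f$-vectors of
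$\lfloor n/2 \rfloor$-colored simplicial complexes.
If $P$ is a lattice, they are $f$-vectors of balanced complexes.
\label{theorem_gamma}
\end{theorem}
\begin{proof}
Let $\Gamma'$ be the subcomplex of $\Gamma$ induced on the elements of even
rank. It is $\lfloor n/2 \rfloor$-colored, and by~(\ref{equation_delta}) it
has $\delta_{j}$ faces with $j$ vertices.
As in~\cite{Murai_Nevo}, replace each vertex of $\Gamma'$ by two copies of
the same color, and each face with $j$ vertices by the $2^{j}$ ways of
choosing copies of its vertices. By~(\ref{equation_gamma}) the new complex
has the $\gamma$-vector as its $f$-vector.

Now let $P$ be a lattice. By the universal coefficient theorem $P$ is also
Gorenstein* over the real numbers. Ehrenborg and Karu~\cite{Ehrenborg_Karu}
proved that the $\cd$-index of such a lattice is coefficientwise at least
that of the Boolean algebra of the same rank, whose coefficients are all
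positive. Hence $\delta_{\lfloor n/2 \rfloor} > 0$, and both complexes are
balanced.
\end{proof}

Thus both vectors satisfy the Frankl--F\"uredi--Kalai
inequalities~\cite{FFK} for $r = \lfloor n/2 \rfloor$ colors.
In their continuous form these read
$$ \frac{\delta_{1}}{r} \: \geq \:
   \left( \frac{\delta_{2}}{\binom{r}{2}} \right)^{1/2} \geq \: \cdots \: \geq \:
   \left( \frac{\delta_{r}}{\binom{r}{r}} \right)^{1/r} . $$
Equality holds throughout for the poset join of $r$ copies of an
$(m+2)$-gon, which has $\cd$-index $(\cv^{2} + m\dv)^{r}$.

Theorem~\ref{theorem_main} also constrains the individual entries of the
flag vector.

\begin{corollary}
Let $P$ be Gorenstein*, let $S$ be sparse with $|S| \geq 2$, and let
$T \subseteq S$. Then
$$ k_{S} \leq k_{T} \cdot k_{S-T}
   \:\:\:\: \mbox{ and } \:\:\:\:
   k_{S}^{|S|-1} \leq \prod_{i \in S} k_{S - \{i\}} . $$
\end{corollary}
\begin{proof}
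The $S$-chains of $\Gamma$ form a set of $k_{S}$ points in
$\prod_{i \in S} P_{i}$. Its projection onto the coordinates in any subset
$T$ has at most $k_{T}$ points. The first inequality follows at once, and
the second is the Loomis--Whitney inequality~\cite{Loomis_Whitney}.
\end{proof}

For example, take $n = 6$ and $S = \{1,3,6\}$.
By Proposition~\ref{proposition_k_cd} the second inequality becomes
$$ [\dv^{3}]^{2} \: \leq \:
   [\dv^{2}\cv^{2}] \cdot [\dv\cv^{2}\dv] \cdot
   \left( [\cv\dv\cv\dv] + [\cv^{2}\dv^{2}] \right) . $$
Karu~\cite{Karu_M} observed that his product inequalities do not exclude
the polynomial
$$ \cv^{6} + 2(\dv\cv^{4} + \cv^{2}\dv\cv^{2} + \cv^{4}\dv)
   + (\cv^{2}\dv^{2} + \dv\cv^{2}\dv + \dv^{2}\cv^{2}) + 2\dv^{3} . $$
The inequality above does exclude it.

The stress spaces give lower bounds as well. These have no counterpart
for general colored complexes.

\begin{proposition}
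Let $P$ be Gorenstein* and let $S = L \cup \{j\} \cup M$ be sparse, where
the elements of $L$ are less than $j$ and those of $M$ are greater than $j$.
Then
$$ k_{S} \: \geq \: k_{L \cup \{j\}} \cdot k_{M} + k_{L} \cdot k_{\{j\} \cup M}
        - k_{L} \cdot k_{\{j\}} \cdot k_{M} . $$
\label{proposition_lower}
\end{proposition}
\begin{proof}
Fixing one coordinate of a stress gives a stress on the remaining ranks.
Hence $Z_{L \cup \{j\}} \tensor Z_{M}$ and $Z_{L} \tensor Z_{\{j\} \cup M}$
are subspaces of $Z_{L} \tensor Z_{j} \tensor Z_{M}$.
By transitivity, a function lying in both is supported on chains, and so
belongs to $Z_{S}$. Compare dimensions using Theorem~\ref{theorem_exact}.
\end{proof}

\section{Manifolds}
\label{section_manifolds}

In this section $P$ is a graded poset of rank $n+1 \geq 2$ in which every
interval other than $P$ itself is Gorenstein*. The face poset of a regular
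$CW$-decomposition of a closed $(n-1)$-manifold has this property.
Let $\beta_{i}$ be the reduced Betti numbers of $\Delta(P)$ over $\Ff$.
For a sparse set $S$ of cardinality $s \leq n/2$ define
$$ \widetilde{k}_{S} = k_{S} - 2^{s} \cdot
   \sum_{j=1}^{s} (-1)^{s-j} \cdot \beta_{j-1} . $$
The following argument is modeled on the use of socles by Novik and
Swartz~\cite{Novik_Swartz} for simplicial manifolds.

\begin{theorem}
There is a subcomplex of $\Delta(P)$ with exactly $\widetilde{k}_{S}$
chains of rank set $S$, for every sparse set $S$ with $|S| \leq n/2$.
In particular, for such a set of cardinality $s \geq 1$ we have
\begin{equation}
 k_{S} \: \geq \: 2^{s} \cdot (\beta_{s-1} - \beta_{s-2} + \cdots \pm \beta_{0}) .
\label{equation_manifold}
\end{equation}
\end{theorem}
\begin{proof}
Let $1 \leq s \leq n/2$ and $J = [n] - S$.
The isomorphisms~(\ref{equation_first}) and~(\ref{equation_second}) were
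derived from properties of the proper intervals, so they remain valid.
Apply Lemma~\ref{lemma_filtration} once more, now to the complex
$C^{\emptyset}_{[n]}(P)$ with $A = S$ and $B = J$. It shows that
$H^{j}(C^{\emptyset}_{J}(P))$ has dimension $\beta_{j-1}$ for $j < n-s$.
It also shows that the common kernel $N$ in $H^{n-s}(C^{\emptyset}_{J}(P))$
of the maps $\res_{x}$ with $\rho(x) \in S$ has dimension $\beta_{n-s-1}$.

Thus $H^{j}(C^{S}_{S}(P))$ has dimension $2^{s} \beta_{j-1}$ for $j < s$,
where $\beta_{-1} = 0$. Equation~(\ref{equation_Euler}) now gives
\begin{equation}
 \dim R_{S} = \widetilde{k}_{S} + 2^{s} \cdot \beta_{s-1} .
\label{equation_R_manifold}
\end{equation}

We claim that $H^{s}(C^{S}_{[n]}(P))$ has dimension at least
$2^{s} \beta_{s-1}$. If $s < n-s$, this follows from~(\ref{equation_second}).
If $s = n-s$, the last statement of Lemma~\ref{lemma_filtration}, with
$A = S$ and $B = J$, shows that this space contains a copy of
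$E_{S} \tensor N$.

By the same statement with $A = J$ and $B = S$, the space
$H^{s}(C^{S}_{[n]}(P))$ is isomorphic to the common kernel
$N_{S} \subseteq R_{S}$ of the maps $\res_{y}$ with $\rho(y) \in J$.
Every variable $y$ annihilates $N_{S}$. This is clear if $\rho(y) \in S$.
If $\rho(y) \in J$, the map $\sigma \longmapsto \sigma \cdot y$ from the top
degree of $C^{S}_{S}(\{y\})$ to $R$ vanishes on coboundaries, so
multiplication by $y$ on $R_{S}$ factors through $\res_{y}$.

In each $N_{S}$ choose a subspace of dimension $2^{|S|} \beta_{|S|-1}$.
These subspaces, together with all $R_{S}$ having $|S| > n/2$, span an ideal
of $R$. By~(\ref{equation_R_manifold}) the quotient algebra has dimension
$\widetilde{k}_{S}$ in degree $S$. Take its monomial basis as in the proof of
Theorem~\ref{theorem_main}.
\end{proof}

The alternating sum in~(\ref{equation_manifold}) cannot be avoided.
Decompose each of the spheres $S^{4}$ and $S^{1}$ with two cells in every
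dimension, and take the product decomposition of $S^{4} \times S^{1}$.
Here $n = 6$ and, indexing by ranks,
$$ f_{1} = 4, \:\:\: f_{3} = f_{5} = 8, \:\:\:
   f_{13} = f_{15} = 24, \:\:\: f_{35} = 32, \:\:\: f_{135} = 80 . $$
Hence $k_{13} = k_{15} = k_{35} = 4$ and $k_{135} = -8$.
Since $\beta_{0} = \beta_{2} = 0$ and $\beta_{1} = 1$, equality holds
in~(\ref{equation_manifold}) for all four sets.

\section{Concluding remarks}

Karu's nonnegativity theorem holds for posets which are Gorenstein* over
an arbitrary field, whereas our results require $\Ff$.
With signs inserted, the argument of Section~\ref{section_exactness} works
in every characteristic. The proof of Theorem~\ref{theorem_vanishing} does
not. Does the conclusion of Theorem~\ref{theorem_main} hold for posets which
are Gorenstein* only over the rational numbers?

Theorem~\ref{theorem_main} gives necessary conditions, not a
characterization. Proposition~\ref{proposition_lower} shows that not every
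flag $f$-vector occurs, and there are further gaps already in
rank~$5$; see~\cite{Murai_Nevo}. Which Hilbert functions do the
algebras $R(P)$ have?

The number $k_{S}$ records only one of the two positions covered by each
letter $\dv$. Our theorem is therefore weaker than the conjecture
in~\cite{Murai_Nevo} on the individual $\cd$-coefficients, and we make no
claim about that conjecture. It does yield the consequences for
$\dv$-vectors and $\gamma$-vectors which motivated it.

If $P$ is not a lattice, the last nonzero entry $\delta_{r}$ of the
$\dv$-vector may have $r < \lfloor n/2 \rfloor$. The balanced form of the
Nevo--Petersen conjecture then asks for an $r$-colored complex, while
Theorem~\ref{theorem_gamma} uses $\lfloor n/2 \rfloor$ colors.
Can lower bounds such as Proposition~\ref{proposition_lower} be used to
reduce the number of colors?

Finally, the algebra $R(P)$ makes no use of the lattice property.
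For a Gorenstein* lattice, is there a natural quotient of $R(P)$ which
measures the excess of its flag vector over that of the Boolean algebra?

\end{document}
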